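\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof of Quadratic Universality for Random Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Wang recently showed that a uniformly random permutation of length
$32n^2$ contains all patterns of length $n$, except with probability
$\exp(-cn/\log n)$. We give a simpler, self-contained proof, which also
lowers the failure probability to $e^{-2n}$. It uses only a subadditive
waiting time and H\"older's inequality.
\end{abstract}

\maketitle

\section*{Declaration on the usage of generative AI}
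An AI model produced this proof and wrote this note, starting from the paper
of Chen and Wang~\cite{ChenWang}. The ideas taken from earlier work are
identified at the end of the introduction.

\section{Introduction}
A structure is universal for a family if every member of the family can be
found inside it. The notion goes back to Rado~\cite{Rado}, and random
structures often turn out to be nearly optimal examples. For graphs this
happens with induced subgraphs~\cite{Alon2017} and with spanning trees of
bounded degree~\cite{Montgomery}.

This note is about permutations. Let $\mathfrak S_n$ be the symmetric group
on $[n]=\{1,\ldots,n\}$. We say that $\sigma\in\mathfrak S_N$
\emph{contains} the pattern $\pi\in\mathfrak S_n$ if the sequence
$\sigma(1),\ldots,\sigma(N)$ has a subsequence $v_1,\ldots,v_n$ with
\[
  v_i<v_j\quad\Longleftrightarrow\quad\pi(i)<\pi(j)\qquad(i,j\in[n]),
\]
and that $\sigma$ is \emph{$n$-universal} if this holds for all
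$\pi\in\mathfrak S_n$. The shortest $n$-universal permutation has length
between $(1.000076/e^2)n^2$ and $\lceil(n^2+1)/2\rceil$ when $n$ is
large~\cite{CKS,EngenVatter}; see~\cite{Arratia,Miller} for earlier bounds.

A uniformly random permutation needs length at least $(1/4-o(1))n^2$ just to
contain the increasing pattern with probability tending to
one~\cite{LoganShepp,VershikKerov}. Alon conjectured that length
$(1/4+o(1))n^2$ already gives universality, noted that $O(n^2\log n)$ is
enough, and asked for a proof that $1000n^2$ is
enough~\cite{Arratia,Alon2016}. Any single pattern is easy to find at
quadratic length, even online~\cite{ADT}, and the difficulty lies in finding
all $n!$ of them at once. He and Kwan~\cite{HeKwan} did so at length
$2000n^2\log\log n$. Chen and Wang~\cite[Theorem~1.1]{ChenWang}, with a proof
that they attribute to GPT-6 Pro, then answered Alon's question: at length
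$32n^2$, universality fails with probability at most $\exp(-cn/\log n)$ for
an absolute constant $c>0$. We prove their theorem with a smaller failure
probability.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $\sigma$ be a uniformly random element
of $\mathfrak S_{32n^2}$. Then
\[
  \Pr(\sigma\text{ is not }n\text{-universal})\le e^{-2n}.
\]
\end{theorem}

A change of parameters replaces $32$ by any constant greater than $1$ and
keeps the failure probability exponentially small. This is carried out in
Section~\ref{sec:remarks}.

Our proof shares its starting point with the earlier ones. From He and
Kwan~\cite{HeKwan} we take the idea of grouping the values of $\sigma$ into
$2n$ rows and searching greedily for a vertical shift of $\pi$; they point
out that Cibulka and Kyn\v cl~\cite{CibulkaKyncl} used the same device. From
Chen and Wang we take the idea of cutting $\pi$ into short tuples, whose
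shifts overlap little, and taking a union bound over these tuples only.

The new ingredient is the \emph{span} of a tuple, which is the time needed to
find it from the worst starting point. Spans are subadditive, so the
contributions of the tuples simply add up. This removes the column strips,
the restarts and the count of failed tests in~\cite{ChenWang}. The total span
of the shifts of a tuple is controlled by a single exponential moment, which
replaces the Chernoff bound, the dependency graph and the union bound over
independent sets of tests. For this we use Finner's form of H\"older's
inequality~\cite{Finner}, a known route to tail bounds for sums in which each
variable affects few terms; see~\cite{GLSS,PRW} for such bounds. Finally, our
rows are independent by construction, so interval minors and the coupling
lemma of He and Kwan are not needed.

\section{Independent rows}\label{sec:rows}
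Let $N=mK$, and let $X_1,\ldots,X_N$ be independent and uniform in the real
interval $(0,K]$. Listing the indices so that
$X_{\sigma(1)}<\cdots<X_{\sigma(N)}$ gives a uniformly random
$\sigma\in\mathfrak S_N$. For $y\in[m]$, define \emph{row} $y$ to be the
periodic set
\[
  R_y=\{X_v:(y-1)K<v\le yK\}+K\Z.
\]
The rows are independent, and each has $K$ uniform points per period.

By a \emph{tuple} we mean a sequence $w=(w_1,\ldots,w_\ell)$ of distinct
elements of $[m]$, and we write $w+t=(w_1+t,\ldots,w_\ell+t)$. Say that $w$
\emph{fits} in an interval if the interval contains points
$x_1<\cdots<x_\ell$ with $x_i\in R_{w_i}$ for all $i$. The \emph{span}
$\tau(w)$ is the least integer $L$ such that $w$ fits in $(x,x+L]$ for every
$x\in\Z$. It is at most $\ell K$, and it depends only on the rows
$w_1,\ldots,w_\ell$. Placing two intervals end to end shows that a
concatenation $ww'$ satisfies
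\begin{equation}\label{eq:subadditive}
  \tau(ww')\le\tau(w)+\tau(w').
\end{equation}
Moreover, viewing $\pi\in\mathfrak S_n$ as the tuple
$(\pi(1),\ldots,\pi(n))$, we have for each $t\in[m-n]$
\begin{equation}\label{eq:contain}
  \tau(\pi+t)\le K\quad\Longrightarrow\quad\sigma\text{ contains }\pi.
\end{equation}
Indeed, $\pi+t$ then fits in $(0,K]$, which gives
$X_{v_1}<\cdots<X_{v_n}$ with $\lceil v_i/K\rceil=\pi(i)+t$. So
$v_1,\ldots,v_n$ is a subsequence of $\sigma$ with the same relative order as
$\pi$.

We need one standard inequality, whose proof we recall.

\begin{lemma}[Finner~\cite{Finner}]\label{lem:holder}
Let $f_1,\ldots,f_s$ be bounded nonnegative functions of independent random
variables $R_1,\ldots,R_m$, and let $b$ be a positive integer. If each $R_y$
is an argument of at most $b$ of the functions, then
\[
  \E\prod_{t=1}^s f_t^{1/b}\le\prod_{t=1}^s(\E f_t)^{1/b}.
\]
\end{lemma}

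\begin{proof}
Let $\E_y$ denote averaging over $R_y$ alone. H\"older's inequality for the
factors involving $R_y$, padded with ones to make $b$ factors, gives
$\E_y\prod_t f_t^{1/b}\le\prod_t(\E_yf_t)^{1/b}$. The functions $\E_yf_t$
again satisfy the hypothesis, so we may apply this for $y=1,\ldots,m$ in turn.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=2n$ and $K=16n$, so that $N=32n^2$, and put $b=\lceil\sqrt n\rceil$.

We first bound the span of one tuple $w$ of length $\ell\le b$. Given an
integer $x$, set $x_0=x$, let $x_i$ be the first point of $R_{w_i}$ after
$x_{i-1}$, and put $T_x=x_\ell-x$. The point $x_{i-1}$ is determined by the
rows $w_1,\ldots,w_{i-1}$, which are independent of row $w_i$. Given these
rows, the step $x_i-x_{i-1}\in(0,K]$ exceeds $u\in[0,K]$ with probability
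$(1-u/K)^K\le e^{-u}$. Each step is thus conditionally dominated by an
exponential variable $G$ of mean one, and
$\E e^{T_x/2}\le(\E e^{G/2})^\ell=2^\ell$. By periodicity,
$\tau(w)\le1+\max_{x\in[K]}T_x$. Bounding the maximum by a sum, we obtain
\begin{equation}\label{eq:moment}
  \E e^{\tau(w)/2}\le e^{1/2}K\,2^b\le e^b
\end{equation}
for large $n$, because $K\le16b^2$ and $2<e$.

Next let $w$ be a tuple of at most $b$ elements of $[n]$. Each row occurs in
at most $b$ of the shifts $w+1,\ldots,w+n$. Hence Lemma~\ref{lem:holder} with
$f_t=e^{\tau(w+t)/2}$, together with \eqref{eq:moment}, gives
\[
  \E\exp\Bigl(\frac1{2b}\sum_{t=1}^n\tau(w+t)\Bigr)\le e^n.
\]
By Markov's inequality, the bound
\begin{equation}\label{eq:average}
  \frac1n\sum_{t=1}^n\tau(w+t)\le8b
\end{equation}
fails with probability at most $e^ne^{-4n}=e^{-3n}$. There are at most
$bn^b=e^{o(n)}$ choices of $w$, so with probability at least $1-e^{-2n}$ it
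holds for all of them.

Suppose that it does, and cut any $\pi\in\mathfrak S_n$ into at most $b$
consecutive tuples of length at most $b$. By \eqref{eq:subadditive} and
\eqref{eq:average},
\[
  \frac1n\sum_{t=1}^n\tau(\pi+t)\le8b^2\le16n=K.
\]
Some shift of $\pi$ therefore has span at most $K$, and $\sigma$ contains
$\pi$ by \eqref{eq:contain}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\subsection{Shorter random permutations}
Chen and Wang~\cite[Section~4.1]{ChenWang} sketch how to reach length
$(1+\varepsilon)n^2$ with failure probability
$e^{-\Omega_\varepsilon(n/\log n)}$, using a second matrix model and negative
association. In our setting only the parameters have to change.

\begin{theorem}\label{thm:eps}
For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all large
$n$ and all $N\ge(1+\varepsilon)n^2$, a uniformly random element of
$\mathfrak S_N$ is $n$-universal with probability at least
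$1-e^{-c_\varepsilon n}$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1/2]$ with $(1+\delta)^2<1+\varepsilon$, and put
\[
  b=\lceil\sqrt n\rceil,\qquad s=\lceil\delta n\rceil,\qquad m=n+s,\qquad
  K=\lceil(1+\delta)b^2\rceil.
\]
Then $mK\le N$ for large $n$. Since the first $mK$ entries of a uniform
permutation form a uniform pattern, it suffices to treat length $mK$. We have
$\E e^{\delta G}=(1-\delta)^{-1}\le\exp(\delta+\frac56\delta^2)$, so the
computation behind \eqref{eq:moment} gives, for large $n$ and every tuple $w$
of length at most $b$,
\[
  \E e^{\delta\tau(w)}\le e^\delta K(1-\delta)^{-b}
  \le\exp\bigl((\delta+\tfrac9{10}\delta^2)b\bigr).
\]
If the entries of $w$ lie in $[n]$, then Lemma~\ref{lem:holder} with
$f_t=e^{\delta\tau(w+t)}$ and Markov's inequality yield
\[
  \Pr\Bigl(\frac1s\sum_{t=1}^s\tau(w+t)>(1+\delta)b\Bigr)
  \le\exp\bigl((\delta+\tfrac9{10}\delta^2)s-\delta(1+\delta)s\bigr)
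  \le e^{-\delta^3n/10}.
\]
With probability at least $1-e^{-\delta^3n/20}$, this event occurs for none of
the $e^{o(n)}$ choices of $w$. In that case \eqref{eq:subadditive} shows that
every $\pi\in\mathfrak S_n$ has a shift of span at most $(1+\delta)b^2\le K$,
and \eqref{eq:contain} applies.
\end{proof}

As explained in~\cite{ChenWang}, searching for shifts in prescribed rows
cannot give a constant below $1$. Our argument therefore does not reach Alon's
conjectured constant $1/4$.

\subsection{The failure exponent}
He and Kwan~\cite[Conjecture~5.1]{HeKwan} conjecture that a random permutation
of length $1000n^2$ avoids any given pattern of length $n$ with probability at
most $\exp(-n^{3/2+o(1)})$. Chen and Wang observed that their method cannot
give a superlinear exponent. The same is true of ours, and
Theorem~\ref{thm:main} attains this limit up to the constant. To see this,
take $m=2n$ and $K=16n$. With probability $3^{-3K}=3^{-48n}$, the points of
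rows $n+2$, $n+1$ and $n$ in $(0,K]$ lie in the first, second and last third
of that interval, respectively. Each of the $n$ shifts of the increasing
pattern uses row $n+1$ and one of its two neighbours, so none of them fits in
$(0,K]$. A proof of the conjecture will thus need more flexible embeddings
than shifts.

\end{document}
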